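# Stochastic minimum-norm load balancing has triple-logarithmic approximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent random jobs must be assigned to $m$ unrelated machines so as to minimize the expectation of a monotone symmetric norm of the loads. Ibrahimpur and Swamy (FOCS 2020) left open whether this problem has a constant-factor approximation, and expected that it does. We show that it does not unless P = NP. Approximation within $c\sqrt{\log\log\log m}$ is NP-hard, while a ratio of $O(\log\log\log m/\log\log\log\log m)$ is achievable. For identical machines we give a constant-factor approximation, and we determine the order of the best ratio achievable for all norms simultaneously.

## 1. Introduction

There are $m$ machines and $n$ jobs. Job $j$ has random size $X_{ij}\ge0$ on machine $i$, and distinct jobs are independent. The distributions have finite support and are given explicitly. An assignment $\sigma$, fixed before the sizes are seen, produces loads
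$$Y_i^\sigma=\sum_{j:\sigma(j)=i}X_{ij}.$$
Given a value oracle for a monotone symmetric norm $f$, we wish to minimize $\mathbb E f(Y^\sigma)$.

The machines are *identical* if the law of $X_{ij}$ does not depend on $i$. We write $\mathrm{Top}_\ell(y)$ for the sum of the $\ell$ largest coordinates of $y\ge 0$. An *ordered norm* is a nonnegative combination of such norms. Logarithms are to base 2, and
$$\rho(m)=\frac{\log\log\log m}{\log\log\log\log m},$$
read as 1 for small $m$.

### Previous results

Constant factors are known in these special cases:

- the makespan, on identical machines [2] and on unrelated machines [3];
- $\ell_p$ norms [4] and $\mathrm{Top}_\ell$ norms [6];
- arbitrary $f$ with deterministic [5], Bernoulli [6] or Poisson [7] jobs.

For the general problem, Ibrahimpur and Swamy [6] obtained $O(\log m/\log\log m)$ and stated their belief that a constant factor is achievable. For identical machines they later obtained $O(\log\log m)$, simultaneously for all norms [8]. The best general ratio I know is $O(\log\log m/\log\log\log m)$, from Ibrahimpur's thesis [9]; I quote this bound from memory. I know of no previous superconstant hardness result.

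### New results

**Theorem 1.** There is a constant $c>0$ such that, unless P = NP, no polynomial-time algorithm has ratio $c\sqrt{\log\log\log m}$ for all large $m$. This holds even if $f$ is an ordered norm and each job has one distribution on its allowed machines and a prohibitive deterministic size elsewhere.

**Theorem 2.** The general problem has an $O(\rho(m))$-approximation.

**Theorem 3.** On identical machines the problem has an $O(1)$-approximation.

**Theorem 4.** On identical machines one can compute a single assignment that is within $O(\rho(m))$ of optimal for every monotone symmetric norm. This is tight: for every large $m$ there is an instance with at most $m$ identical machines in which every assignment is a factor $\Omega(\rho(m))$ from optimal for some $\mathrm{Top}_\ell$ norm.

The algorithms run in expected polynomial time and always meet their guarantees. Theorems 1 and 2 show that the approximability is $(\log\log\log m)^{\Theta(1)}$. The exact exponent, between $1/2$ and $1$, remains open.

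### Method

Our approach resembles the test-score method of Sekar, Vojnović and Yun [1], developed for stochastic submodular maximization. They score an item by the performance of independent replicas of it and bound the value of any set from both sides by its members' scores. They then solve a deterministic assignment problem with a list of scores for each item and group.

For load balancing, the length of this list governs the approximation ratio. We show that $\log\log m+O(1)$ scores control a machine's load at every threshold. Conversely, nearly that many independent coordinates can be encoded in a job's distribution, which gives the lower bounds.

## 2. Cited tools

In Facts A and B, $Y$ and $W$ are random vectors with independent nonnegative coordinates.

**Fact A** ([6, Theorem 5.2]). If $\mathbb E\,\mathrm{Top}_\ell(Y)\le\alpha\,\mathbb E\,\mathrm{Top}_\ell(W)$ for all $\ell\in[m]$, then $\mathbb Ef(Y)\le28\alpha\,\mathbb Ef(W)$ for every monotone symmetric norm $f$.

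**Fact B** (from [6, Lemma 4.2]). If $t>0$ and $\mathbb E\,\mathrm{Top}_\ell(Y)\le\ell t/2$, then $\sum_i\mathbb E(Y_i-t)^+\le\ell t$.

**Fact C** (Harris and Srinivasan [10]). Let $x$ be a fractional assignment: $x\ge0$ and $\sum_i x_{ij}=1$ for each $j$. Let $A$ be a matrix with entries in $[0,1]$ and column sums at most $\kappa$, such that every entry of $Ax$ is $O(1)$. In expected polynomial time one can find an integral assignment $x'$ such that every entry of $Ax'$ is $O(\log\kappa/\log\log\kappa)$. For bounded $\kappa$ the bound is $O(1)$.

We also use the elementary inequality
$$\mathrm{Top}_\ell(y)\le\ell\theta+\sum_i(y_i-\theta)^+\qquad(\theta\ge0).\tag{1}$$

## 3. Test scores for a sum

For $t>0$ and $\lambda\ge4$, define
$$\mathrm{sc}_{t,\lambda}(X)=\log_\lambda\mathbb E\lambda^{Z},\qquad Z=\min\{X/(2t),1\}.$$
The score is nonincreasing in $t$. By Jensen's inequality, $\mathbb EZ\le \mathrm{sc}_{t,\lambda}(X)\le1$.

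This is the replication score for the value function $\lambda^{\sum z_j}$, taken per replica and on a logarithmic scale. It coincides with the effective size used in [2]. This value function is not submodular, so the two-sided bounds of [1] do not apply. Variants of the following lemma appear in [2, 3, 6].

**Lemma 1.** Let $Y=\sum_jX_j$, with the $X_j$ independent and nonnegative, and let $A=\sum_j\mathrm{sc}_{t,\lambda}(X_j)$.

(i) $A\le3+8\lambda^2\,\mathbb E(Y-t)^+/t$.

(ii) If $A\le K$, then $\mathbb E\big(Y-2t(K+6)\big)^+\le2t\lambda^{-6}+\sum_j\mathbb E(X_j-2t)^+$.

*Proof.* Let $Z_j=\min\{X_j/(2t),1\}$.

(i) Consider a group of jobs of total score at least 3. Let $T$ be the sum of their $Z_j$, and let $q=\Pr[T>1]$.

We use the Hoffmann-Jørgensen stopping argument. Reveal the summands in order, ending a block whenever its sum exceeds 1. A completed block has sum at most 2, and the final incomplete block has sum at most 1. Thus $T>2r$ requires $r$ completed blocks. Given the preceding blocks, another is completed with probability at most $q$. Hence $\Pr[T>2r]\le q^r$, and
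$$\lambda^3\le\mathbb E\lambda^T\le\lambda^2\sum_{r\ge0}(\lambda^2q)^r.$$
This forces $q>1/(2\lambda^2)$, so $\mathbb E(T-\frac12)^+\ge1/(4\lambda^2)$.

Greedily form at least $(A-3)/4$ disjoint groups, each of score in $[3,4)$. The function $z\mapsto(z-\frac12)^+$ is superadditive on $[0,\infty)$. Therefore
$$\frac{\mathbb E(Y-t)^+}{2t}\ge\frac{A-3}{16\lambda^2}.$$

(ii) Now let $T=\sum_jZ_j$. Markov's inequality gives $\Pr[T>K+u]\le\lambda^{-u}$. Integrating over $u\ge6$ gives $\mathbb E(T-K-6)^+\le\lambda^{-6}$. Finally, $Y=2tT+\sum_j(X_j-2t)^+$. ∎

The algorithms use nonnegative rational lower approximations of the scores, accurate to $1/n$. This changes any machine's total score by at most 1 and affects only constants, so we suppress it.

## 4. Unrelated machines: proof of Theorem 2

### 4.1 Thresholds and a linear program

This subsection follows the framework of [6]. Normalize $f(e_1)=1$, so that $\|\cdot\|_\infty\le f\le\|\cdot\|_1$. Let $\mu=\sum_j\min_i\mathbb EX_{ij}$. The case $\mu=0$ is trivial, so assume $\mu>0$.

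Let $L=\{1,2,4,\dots\}\cap[m]$. A *candidate* is a sequence $(t_\ell)_{\ell\in L}$ of integer powers of two with
$$t_1\in[2\mu/m,\,4\mu],\qquad t_{2\ell}\in\{t_\ell,\ t_\ell/2\}.$$
There are $O(m\log m)$ candidates.

Let $\sigma^*$ be optimal, with loads $Y^*$ and cost OPT. Let $t^*_\ell$ be the least power of two that is at least $2\,\mathbb E\,\mathrm{Top}_\ell(Y^*)/\ell$. Then $t^*$ is a candidate, because $\mathrm{Top}_\ell\le\mathrm{Top}_{2\ell}\le2\,\mathrm{Top}_\ell$ and
$$\mu/m\le\mathbb E\,\mathrm{Top}_1(Y^*)\le\mathrm{OPT}\le\mu.$$

Put $\lambda_k=2^{2^k}$. Let $d\ge1$ be least with $\lambda_d\ge m$, so $d\le\log\log m+O(1)$.

For a candidate $t$, the program $\mathrm{LP}(t)$ asks for a fractional assignment $x$ and numbers $\xi_{i\ell}\ge0$. It has variables $x_{ij}$ only for pairs with $\mathbb EX_{ij}\le t_1$. For all $\ell\in L$, $i\in[m]$ and $k\in[d]$, it requires
$$\sum_i\xi_{i\ell}\le\ell,\qquad \sum_{i,j}x_{ij}\,\mathbb E(X_{ij}-t_\ell)^+\le\ell t_\ell,\tag{2}$$
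$$\sum_jx_{ij}\,\mathrm{sc}_{t_\ell,\lambda_k}(X_{ij})\le3+8\lambda_k^2\,\xi_{i\ell}.\tag{3}$$

**Observation.** Suppose $\mathbb E\,\mathrm{Top}_\ell(Y^\sigma)\le\ell t_\ell/2$. Then $\sigma$, with $\xi_{i\ell}=\mathbb E(Y_i^\sigma-t_\ell)^+/t_\ell$, satisfies (2) and (3) for this $\ell$. If $\ell=1$, it also uses only permitted pairs.

This follows from Fact B, the superadditivity of $(\cdot-t_\ell)^+$, and Lemma 1(i). In particular, $\mathrm{LP}(t^*)$ is feasible.

### 4.2 Compression to $d$ scores

Fix a feasible solution $(x,\xi)$ of $\mathrm{LP}(t)$. Define
$$\theta_{ik}=\min\{t_\ell:\xi_{i\ell}\le\lambda_k^{-3}\},\qquad p_{ijk}=\mathrm{sc}_{\theta_{ik},\lambda_k}(X_{ij}),$$
with $p_{ijk}=0$ if the set is empty. By (3),
$$\sum_jx_{ij}p_{ijk}\le3+8/\lambda_k\le5.\tag{4}$$

Call machine $i$ *$\ell$-heavy* if $\xi_{i\ell}>\lambda_1^{-3}=1/64$. Put
$$c_{ij\ell}=\begin{cases}\mathbb EX_{ij}&\text{if $i$ is $\ell$-heavy},\\ \mathbb E(X_{ij}-2t_\ell)^+&\text{otherwise.}\end{cases}$$
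For an $\ell$-heavy machine, (3) with $k=1$ gives
$$\sum_jx_{ij}\,\mathbb E\min\{X_{ij},2t_\ell\}\le2t_\ell(3+128\xi_{i\ell})\le640\,t_\ell\xi_{i\ell}.$$
Together with (2), this yields
$$\sum_{i,j}x_{ij}c_{ij\ell}\le641\,\ell t_\ell.\tag{5}$$

**Lemma 2.** Suppose $\sum_{j:\sigma(j)=i}p_{ijk}\le K$ for all $i$ and $k$. Then, for every $\ell\in L$,
$$\mathbb E\,\mathrm{Top}_\ell(Y^\sigma)\le(2K+16)\,\ell t_\ell+\sum_jc_{\sigma(j)j\ell}.$$

*Proof.* Put $\theta=2t_\ell(K+6)$. We claim that every machine satisfies
$$\mathbb E(Y^\sigma_i-\theta)^+\le2t_\ell\Big(\xi_{i\ell}+\frac1m\Big)+\sum_{j:\sigma(j)=i}c_{ij\ell}.$$
If $i$ is $\ell$-heavy, the last sum equals $\mathbb EY_i^\sigma$, so the claim holds.

Otherwise, take the largest $k\le d$ with $\xi_{i\ell}\le\lambda_k^{-3}$. Then $\theta_{ik}\le t_\ell$. Scores are nonincreasing in the threshold, so the jobs on $i$ have total score at most $K$ at parameters $(t_\ell,\lambda_k)$. If $k<d$, then $\lambda_k^{-6}=\lambda_{k+1}^{-3}<\xi_{i\ell}$. If $k=d$, then $\lambda_k^{-6}\le1/m$. In both cases Lemma 1(ii) proves the claim.

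Sum over $i$ and apply (1) and (2). ∎

### 4.3 Rounding

Each product $\ell t_\ell$ equals $2^rt_1$ for an integer $r\ge0$. For each value that occurs, keep only the largest $\ell$ attaining it. Call the resulting set $L'$.

Form a matrix whose columns are the permitted pairs $(i,j)$. Its rows are the left-hand sides of (4), together with a row with entries $c_{ij\ell}/(\ell t_\ell)$ for each $\ell\in L'$.

Since $c_{ij\ell}\le t_1$, all entries lie in $[0,1]$. Every column sum is at most $d+\sum_{r\ge0}2^{-r}=d+2$. By (4) and (5), every row has value at most 641 at $x$. Fact C therefore gives an assignment $\sigma_t$ at which all rows are $O(\rho(m))$. By Lemma 2,
$$\mathbb E\,\mathrm{Top}_\ell(Y^{\sigma_t})\le\alpha\,\ell t_\ell\tag{6}$$
for $\ell\in L'$, with $\alpha=O(\rho(m))$. Since $\mathrm{Top}_\ell$ is nondecreasing in $\ell$, (6) holds for all $\ell\in L$.

### 4.4 Choosing a candidate

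Let $\varphi_t$ be the least concave nondecreasing function on $[0,m]$ with $\varphi_t(0)=0$ and $\varphi_t(\ell)\ge\ell t_\ell$ for $\ell\in L$. Define $w^t_r=\varphi_t(r)-\varphi_t(r-1)$, so that $\mathrm{Top}_r(w^t)=\varphi_t(r)$. Among the feasible candidates, choose one minimizing $f(w^t)$, and output $\sigma_t$.

For $r\in[m]$, take $\ell\in L$ with $\ell\le r<2\ell$. By (6),
$$\mathbb E\,\mathrm{Top}_r(Y^{\sigma_t})\le2\alpha\,\ell t_\ell\le2\alpha\,\mathrm{Top}_r(w^t).$$
Fact A gives $\mathbb Ef(Y^{\sigma_t})\le56\alpha f(w^t)$.

The linear interpolation of $r\mapsto4\,\mathbb E\,\mathrm{Top}_r(Y^*)$ is concave and nondecreasing, vanishes at 0, and is at least $\ell t^*_\ell$ at each $\ell\in L$. It therefore dominates $\varphi_{t^*}$. Fact A gives $f(w^{t^*})\le112\,\mathrm{OPT}$. The output thus costs $O(\alpha)\,\mathrm{OPT}$. ∎

## 5. Algorithms for identical machines

Call $x_{ij}=1/m$, $\xi_{i\ell}=\ell/m$ the *uniform point*. If any point satisfies (2) and (3) for a given $\ell$, so does the uniform point: average over permutations of the machines, and then increase $\xi$.

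### 5.1 The upper bound in Theorem 4

Let $t^\circ_\ell$ be the least power of two that is at least $2\min_\sigma\mathbb E\,\mathrm{Top}_\ell(Y^\sigma)/\ell$. As before, $t^\circ$ is a candidate. Applying the Observation separately for each $\ell$ shows that the uniform point is feasible for $\mathrm{LP}(t^\circ)$.

Compute the coordinatewise minimum $t$ of all candidates for which the uniform point is feasible. This is again a candidate. The uniform point is feasible for it, because each constraint involves only one threshold.

Since $t\le t^\circ$, (6) shows that $\sigma_t$ is within $O(\rho(m))$ of optimal for each $\mathrm{Top}_\ell$ with $\ell\in L$. Losing a factor 2 extends this to all $\ell\in[m]$. Fact A then extends it to all monotone symmetric norms. ∎

### 5.2 Proof of Theorem 3

Use the uniform point in Section 4.2, discarding candidates for which it is infeasible. The score vector $p_j=(p_{ijk})_{k\in[d]}$ and the costs $c_{ij\ell}$ no longer depend on $i$. Hence every assignment satisfies (5).

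By Lemma 2 and Section 4.4, it suffices to give a procedure that either discards $t$ or finds an assignment with $K=O(1)$, and that does not discard $t^*$.

**Claim.** For $t=t^*$, the vectors $p_j$ fit into $3m$ bins with every coordinate sum at most 6.

*Proof.* Let $A_{ik}$ be the sum of coordinate $k$ on machine $i$ under $\sigma^*$. Unless this coordinate is identically zero, its threshold is $t_\ell^*$ for some $\ell\le m\lambda_k^{-3}$. Lemma 1(i) and Fact B give
$$\sum_i(A_{ik}-3)^+\le8\lambda_k^2\ell\le8m/\lambda_k.$$
Summing over $k$ gives $\sum_{i,k}(A_{ik}-3)^+\le3m$.

Split each machine's jobs into bins, closing a bin as soon as some coordinate reaches 5. All coordinate sums are then at most 6. On machine $i$, coordinate $k$ closes at most $\lfloor A_{ik}/5\rfloor\le(A_{ik}-3)^+/2$ bins. Counting one unclosed bin per machine, there are at most $5m/2$ bins. ∎

To find a comparable packing, we separate large and small vectors, as is standard in vector scheduling [15].

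*Large vectors.* Call $p_j$ large if $\|p_j\|_1\ge1$. A bin of the Claim contains at most $6d$ large vectors. Round their coordinates down to multiples of $1/d$, obtaining at most $H=(d+1)^d$ types.

A *configuration* is a multiset of at most $6d$ types with all coordinate sums at most 6. The corresponding unrounded sums are at most 12. The number of configurations is at most
$$(H+1)^{6d}=2^{O(d^2\log (d+1))}=O(m).$$

Solve the linear program that covers the multiplicities of the types by as few configurations as possible. Discard $t$ if its value exceeds $3m$. By the Claim, $t^*$ survives. A basic optimal solution has at most $H$ nonzero entries, so rounding it up uses at most $3m+H=O(m)$ bins. Distribute these evenly among the machines.

*Small vectors.* The uniform point satisfies (4), and the columns of the small vectors have sums below 1. Fact C assigns them with coordinate sums $O(1)$.

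Together the two assignments give $K=O(1)$. ∎

## 6. Encoding vectors as distributions

Fix integers $R\ge2$, $D\ge1$ and $b\ge2R$. Put
$$s_k=b^k,\qquad q_k=b^{-(2R)^k},\qquad M=b^{(2R)^{D+1}}.$$
Suppose $m$ is a multiple of $M$. Then, for $k\in[D]$,
$$\ell_k=mq_k^R/b$$
is an integer in $[m]$.

Encode $v\in\{0,1\}^D$ as a job that has size $s_k$ with probability $v_kq_k$, for each $k$, and size 0 otherwise. The *$k$-load* of a machine is the number of its jobs with $v_k=1$.

Call coordinate $k$ *bad* for an assignment if there are $m/b$ disjoint groups of $R$ jobs such that each group lies on one machine and all its jobs have $v_k=1$.

**Lemma 3.**

(a) If all $k$-loads are at most 1 and all loads in other coordinates are at most $R$, then $\mathbb E\,\mathrm{Top}_{\ell_k}(Y)\le3\ell_ks_k$.

(b) If $k$ is bad, then $\mathbb E\,\mathrm{Top}_{\ell_k}(Y)\ge R\,\ell_ks_k/2$.

*Proof.* (a) On each machine, outcomes of size at most $s_k$ contribute at most $s_k+Rs_k/(b-1)\le2s_k$. Since $q_{k+1}=q_k^{2R}$, the expected total of all larger outcomes on all machines is at most
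$$mR\sum_{h>k}s_hq_h\le2mR\,s_{k+1}q_{k+1}\le mb^2s_kq_k^{2R}=\ell_ks_k\,b^3q_k^R\le\ell_ks_k.$$

(b) Among the $m/b$ groups, let $G$ count those whose $R$ jobs all take size $s_k$. Then $\mathrm{Top}_{\ell_k}(Y)\ge Rs_k\min\{G,\ell_k\}$. The variable $G$ is binomial with mean $\ell_k\ge1$. Hence
$$\mathbb E\min\{G,\ell_k\}=\ell_k-\tfrac12\mathbb E|G-\ell_k|\ge\ell_k-\tfrac12\sqrt{\ell_k}\ge\ell_k/2.\qquad∎$$

### The lower bound in Theorem 4

Take $R^2$ job types and one coordinate for each $R$-subset of the types, so $D=\binom{R^2}{R}$. A job has $v_k=1$ exactly when its type belongs to subset $k$. Let $b=2RD$. Take $m=M$ identical machines and $m/R$ jobs of each type.

For a fixed $k$, exactly $m$ jobs have $v_k=1$. Give each machine one of these and $R-1$ other jobs. By Lemma 3(a), the optimum for $\mathrm{Top}_{\ell_k}$ is at most $3\ell_ks_k$.

Now take any assignment of the $mR$ jobs. Divide each machine's jobs into groups of $R$, leaving at most $R-1$ over. This produces at least $m/R$ groups. The jobs in each group share a coordinate. Some coordinate is therefore shared by at least $m/(RD)$ groups, and is bad. By Lemma 3(b), the assignment is a factor at least $R/6$ from optimal for the corresponding norm.

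Finally, $R^R\le D\le R^{2R}$, so $\log\log\log M=\Theta(R\log R)$. Given a bound $\bar m$ on the number of machines, the largest $R$ with $M\le\bar m$ is $\Omega(\rho(\bar m))$. ∎

## 7. Hardness: proof of Theorem 1

The encoding needs a number of machines doubly exponential in $D$. We therefore need hard vector-scheduling instances of very small dimension. The hardness results of [15, 16] concern large dimension, so we construct our own instances.

### 7.1 Preliminaries

**Fact D** (Moshkovitz and Raz [11]). Let $1/\log\log N\le\varepsilon\le1/2$. A 3SAT formula of size $N$ reduces in deterministic polynomial time to a projection game. The game consists of a bipartite multigraph $(A,B,E_0)$, alphabets $\Sigma,\Gamma$ of size $2^{\mathrm{poly}(1/\varepsilon)}$, and maps $\pi_e:\Sigma\to\Gamma$. An edge is satisfied when $\pi_e$ maps the label of its $A$-end to the label of its $B$-end. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than an $\varepsilon$ fraction.

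**Fact E** (expanders; see [12, 13]). For $0<\varepsilon\le1/2$ there is $h=\mathrm{poly}(1/\varepsilon)$ such that, on any number of vertices, one can efficiently construct an $h$-regular multigraph with the following properties.

- *Mixing.* The fraction of directed edges going from a set of density $\nu$ to a set of density $\nu'$ is at most $\nu\nu'+\varepsilon\sqrt{\nu\nu'}$.
- *Sampling.* The average of a $[0,1]$-valued function along a uniformly random walk with $\tau$ vertices exceeds its mean by more than $\varepsilon$ with probability at most $2e^{-\varepsilon^2\tau/8}$.

We first make the game regular, with small degree. The second step of the construction adapts the right-degree reduction of [11].

**Lemma 4.** In the setting of Fact D, one can construct in deterministic polynomial time a $g$-regular bipartite multigraph $(V_0\cup V_1,E)$, with $g=\mathrm{poly}(1/\varepsilon)$, and maps $\pi_{e,u}:\Sigma\to\Gamma$ for $u\in e$, with the following property. Say that a labeling $\alpha$ satisfies $e=uv$ if $\pi_{e,u}(\alpha(u))=\pi_{e,v}(\alpha(v))$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a $4\varepsilon$ fraction.

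*Proof.* Let $\tau=\lceil8\varepsilon^{-2}\ln(2|\Sigma|/\varepsilon)\rceil=\mathrm{poly}(1/\varepsilon)$. For each $y\in A$, build an expander whose vertices are the edges at $y$. Let $U$ consist of all pairs $(y,W)$, where $W$ is a walk with $\tau$ vertices in this expander. Each member of $U$ owns $\tau$ *slots*, and each slot $s$ carries an edge $e(s)\in E_0$.

For $z\in B$, the *cloud* of $z$ consists of the slots whose edges end at $z$. Build an expander on each cloud. Let $V_0$ and $V_1$ be copies of $U$. For every directed expander edge $(s,s')$, join the owner of $s$ in $V_0$ to the owner of $s'$ in $V_1$, with maps $\pi_{e(s)}$ and $\pi_{e(s')}$.

The graph is regular of degree $\tau h$. It has $2|E_0|h^{\tau-1}=N^{O(1)}$ vertices. A satisfying labeling of the game gives one of the new graph, by assigning $(y,W)$ the label of $y$.

For soundness, take labelings $\alpha_0,\alpha_1$ of the two sides. In the cloud of $z$, let $\nu^i_\gamma$ be the fraction of slots at which the owner's $\alpha_i$-label projects to $\gamma$. By mixing, the satisfied fraction of this cloud's edges is at most
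$$\sum_\gamma\Big(\nu^0_\gamma\nu^1_\gamma+\varepsilon\sqrt{\nu^0_\gamma\nu^1_\gamma}\Big)\le\max_\gamma\nu^0_\gamma+\varepsilon.$$
Let $\beta(z)$ attain the maximum. Call a slot in this cloud *agreeing* if its $\alpha_0$-projection is $\beta(z)$. The overall satisfied fraction is at most $\varepsilon$ plus the fraction of agreeing slots.

For $y\in A$ and $a\in\Sigma$, define $F_{y,a}(e)=\mathbf 1[\pi_e(a)=\beta(z)]$ on the edges $e=yz$ at $y$. Let $\bar F_{y,a}$ be its mean. By sampling and a union bound, all but an $\varepsilon$ fraction of the walks at $y$ have average at most $\bar F_{y,a}+\varepsilon$ for every $a$. Thus at most a $\max_a\bar F_{y,a}+2\varepsilon$ fraction of the slots arising from $y$ agree.

The number of these slots is proportional to $\deg y$. The degree-weighted average of $\max_a\bar F_{y,a}$ is the value of a labeling of the original game, so it is at most $\varepsilon$. The total is at most $4\varepsilon$. ∎

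Call a family of maps $I\to[q]$ *$r$-universal* if every map defined on at most $r$ points of $I$ extends to a member of the family.

**Lemma 5.** An $r$-universal family of size at most $1+q^rr\ln(q|I|)$ can be found in time polynomial in $q^{|I|}$ and $(q|I|)^r$.

*Proof.* There are at most $(q|I|)^r$ nonempty partial maps to extend. A random map extends each with probability at least $q^{-r}$. Exhaustive search therefore finds a map extending at least a $q^{-r}$ fraction of those that remain. Repeat until none remain. ∎

### 7.2 A covering problem

We will choose $R=\Theta(\sqrt{\log\log\log N})$. Apply Lemma 4 with $\varepsilon=1/(512R^2)$, and write $V=V_0\cup V_1$.

We use the gadget of Lund and Yannakakis [14]. Let $\Omega\subseteq\{0,1\}^\Gamma$ be $16R$-universal. Since $\log|\Gamma|=\mathrm{poly}(R)$, Lemma 5 gives $|\Omega|=2^{O(R)}$. For $u\in V_i$ and $a\in\Sigma$, define
$$S(u,a)=\{(e,\omega)\in E\times\Omega:\ u\in e,\ \omega(\pi_{e,u}(a))=i\}.$$

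**Lemma 6.** If $\alpha$ satisfies all edges, the sets $S(u,\alpha(u))$ cover $E\times\Omega$. If the formula is unsatisfiable, every cover uses at least $2R|V|$ pairs $(u,a)$.

*Proof.* Both ends of a satisfied edge project to the same $\gamma$, and $\omega(\gamma)$ is either 0 or 1. This proves the first statement.

Suppose a cover uses fewer than $2R|V|$ pairs. Let $L_u$ be the set of labels it uses at $u$. Fewer than $|V|/4$ vertices have $|L_u|>8R$. By regularity, they meet fewer than half of the edges.

Take any other edge $e=uv$, with $u\in V_0$. If $\pi_{e,u}(L_u)$ and $\pi_{e,v}(L_v)$ were disjoint, some $\omega\in\Omega$ would be 1 on the first and 0 on the second. Then $(e,\omega)$ would be uncovered. So the two sets intersect.

Choosing a uniform label from each nonempty list therefore satisfies, in expectation, more than a $1/(128R^2)=4\varepsilon$ fraction of the edges. Hence the formula is satisfiable. ∎

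### 7.3 A vector instance of small dimension

Greedily color $E$ with $2g$ colors so that edges sharing a vertex have different colors. Give $x=(e,\omega)$ the *tag* $(\mathrm{color}(e),\omega)$. There are $\Delta=2g|\Omega|=2^{O(R)}$ tags, and the elements of any set $S(u,a)$ have distinct tags.

Identify $\Sigma$ with $\mathbb Z_Q$, where $Q=2^{\mathrm{poly}(R)}$. Let $\Phi$ be an $R$-universal family of maps from $\mathbb Z_Q$ to the tags. By Lemma 5, we can take
$$D_0:=|\Phi|=2^{O(R^2)}.$$

Define an instance $I_0$ as follows.

- The machines are the pairs $(u,z)\in V\times\mathbb Z_Q$. There are $m_0=Q|V|$ of them.
- The jobs are the pairs $(x,c)\in(E\times\Omega)\times\mathbb Z_Q$. Call $c$ the job's *class*.
- Job $(x,c)$ is allowed on machine $(u,z)$ exactly when $x\in S(u,c-z)$.
- The vector of job $(x,c)$ has a 1 in coordinate $\phi\in\Phi$ exactly when $\phi(c)=\mathrm{tag}(x)$.

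**Lemma 7.** If the formula is satisfiable, some allowed assignment has all coordinate loads at most 1. Otherwise, in every allowed assignment, at least $m_0/Q$ machines have load at least $R$ in some coordinate.

*Proof.* Let $\alpha$ satisfy all edges. For job $(x,c)$, choose $u$ with $x\in S(u,\alpha(u))$, and use machine $(u,c-\alpha(u))$. The jobs on any one machine then have the same class and distinct tags. Their vectors therefore have disjoint supports.

Now suppose the formula is unsatisfiable, and fix an allowed assignment. For each class $c$, consider the pairs $(u,a)$ such that machine $(u,c-a)$ receives a job of class $c$. Their sets $S(u,a)$ cover $E\times\Omega$. By Lemma 6, each class appears on at least $2R|V|$ machines. A machine thus receives at least $2R$ classes on average.

If a fraction $\eta$ of the machines receive at least $R$ classes, then $2R\le R+\eta Q$, so $\eta\ge1/Q$. By the universality of $\Phi$, any $R$ jobs of distinct classes share a coordinate. ∎

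### 7.4 The stochastic instance

Set $D=2D_0$ and $b=2^DQDR$, and take $M$ as in Section 6. For every $D_0$-subset $T\subseteq[D]$, create $M$ disjoint copies of $I_0$. In these copies, identify $\Phi$ with $T$ and set the other coordinates to zero. Jobs are allowed only within their own copy. The number of machines is
$$m=\binom D{D_0}Mm_0.$$

Encode the vectors as in Section 6, and use the ordered norm
$$f=\sum_{k=1}^D\frac{\mathrm{Top}_{\ell_k}}{\ell_ks_k}.$$
On a forbidden machine, give a job the deterministic size $RD\ell_1s_1$. Any assignment using a forbidden pair then costs at least $RD$.

*Satisfiable case.* Lemmas 7 and 3(a) give an assignment of cost at most $3D$.

*Unsatisfiable case.* Fix an allowed assignment and a set $T$. Apply Lemma 7 to the $M$ copies belonging to $T$. Some $k\in T$ has $k$-load at least $R$ on at least
$$\frac{Mm_0}{QD_0}\ge\frac mb$$
machines, so $k$ is bad. Every $D_0$-subset thus contains a bad coordinate, and so more than $D/2$ coordinates are bad. By Lemma 3(b), the cost exceeds $RD/4$.

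*Deciding satisfiability.* For a satisfiable formula, an algorithm with ratio below $R/12$ returns an assignment of cost below $RD/4$. Such an assignment is allowed and has at most $D/2$ bad coordinates. Both properties can be checked in polynomial time. For an unsatisfiable formula, no assignment has both.

*Size of the reduction.* For an absolute constant $C$,
$$\log\log M=(D+1)\log(2R)+\log\log b\le2^{CR^2}.$$
Choose
$$R=\Big\lfloor\sqrt{(\log\log\log N)/C}\Big\rfloor.$$
For large $N$, we have $R\ge2$, the value of $\varepsilon$ is in the range of Fact D, and $M\le N$. Since $2^D$ and $Q$ are at most $M$, the instance has $N^{O(1)}$ jobs and machines, and its description has polynomial length. Both applications of Lemma 5 take time $2^{2^{\mathrm{poly}(R)}}=N^{o(1)}$. The reduction is therefore deterministic and runs in polynomial time.

Finally, $m$ tends to infinity with $N$, and $m\le N^{O(1)}$. Hence $R/12>c\sqrt{\log\log\log m}$ for a suitable absolute constant $c>0$ and all large $N$. This proves Theorem 1. ∎
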